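\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newenvironment{pf}{{\it Proof.}}{QED\vspace{3mm}}

\title{Algebraic reducibility of representations of the Banach $*$-algebra of a dynamical system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kishimoto and Tomiyama proved that an irreducible representation of the crossed product C$^*$-algebra of a topological dynamical system is not algebraically irreducible on the $\ell^1$-algebra, provided that the associated measure is non-atomic and admits sets whose translates are uniformly small. We give a short proof by elementary Hilbert space geometry, in which these conditions play no role. It follows that a topologically irreducible $*$-representation of the $\ell^1$-algebra is algebraically irreducible only when it is finite-dimensional.
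\end{abstract}

\section{Introduction}

Let $\Sigma=(X,\sigma)$ consist of a compact metrizable space and a homeomorphism of it, and put $\alpha(f)=f\sigma^{-1}$ for $f\in C(X)$. The Banach $*$-algebra $\ell^1(\Sigma)$ is made up of the series
$$
S=\sum_{k\in\Z}a_k\delta_k,\qquad a_k\in C(X),\qquad \|S\|_1=\sum_k\|a_k\|<\infty,
$$
where $\delta_k$ is the $k$-th power of a unitary $\delta_1$ satisfying $\delta_1f\delta_{-1}=\alpha(f)$. Its enveloping C$^*$-algebra is the crossed product $C^*(\Sigma)$. By a representation we mean a unital $*$-representation on a non-zero Hilbert space. It is {\em topologically irreducible} if it has no non-trivial closed invariant subspace, and {\em algebraically irreducible} if it has no non-trivial invariant subspace at all.

For C$^*$-algebras the two notions agree, by Kadison's theorem \cite{Kad}, but for Banach $*$-algebras they need not (see \cite{Bar} for the general theory and \cite{Bek} for group algebras). In the case of $\ell^1(\Sigma)$, de Jeu and Tomiyama \cite{JT} showed that the representation on $\ell^2(\Z)$ coming from an aperiodic orbit is not algebraically irreducible. Kishimoto and Tomiyama expected the same of every infinite-dimensional representation that is topologically irreducible. Their main theorem (Theorem 3.4 of \cite{KT}) confirms this for the irreducible representations $\pi_{(\mu,\Hil,W)}$ recalled in Section 2, when the measure $\mu$ is non-atomic and
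\begin{equation}\label{small}
\inf_{\mu(A)>0}\ \sup_{k\in\Z}\ \mu(\sigma^k(A))=0.
\end{equation}
The theorem includes the cases where $\mu$ is non-atomic and either $\mu$ or a compatible metric is $\sigma$-invariant. Its proof combines the closed graph theorem, a norm estimate for characteristic functions, and a compactness argument which verifies (\ref{small}) in the metric case. Atomic measures are treated there by another argument. We know of no other proof of that theorem.

We will obtain the conclusion whenever $L^2(X,\mu)$ is infinite-dimensional, and so for every non-atomic $\mu$ (Theorem \ref{main}). Taking pointwise norms removes $\Hil$ and $W$ from the problem and leaves a single positivity-preserving unitary $V$. A telescoping sum gives non-negative unit vectors almost orthogonal to a whole $V$-orbit (Lemma \ref{test}), and a series of these vectors lies outside a given cyclic submodule. The proof, complete in Sections 2 and 3, uses no category argument, no metric, no ergodicity and no division into cases. In Section 4 we add that it settles the expectation of \cite{KT} in full (Corollary \ref{all}).

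The idea of estimating $\pi(S)\xi$ term by term against a non-negative function is taken from Lemma 3.2 of \cite{KT}. The splitting of a vector into a fixed part and an approximate coboundary is the one in Riesz's proof of the mean ergodic theorem \cite{Rie}, and sums along an orbit are the usual source of almost invariant vectors. The new point is to use these sums, instead of characteristic functions, as test vectors.

\section{Pointwise norms}

Let $\mu$ be a $\sigma$-quasi-invariant probability measure on $X$. The formula
$$
(Vu)(x)=\Big(\frac{d\mu\sigma^{-1}}{d\mu}(x)\Big)^{1/2}u(\sigma^{-1}(x))
$$
defines a unitary on $L^2(X,\mu)$, and both $V$ and $V^{-1}$ send non-negative functions to non-negative functions. Let $\Hil\neq0$ be a separable Hilbert space and $W$ a unitary in $L^\infty(X,\mu)\otimes\B(\Hil)$, that is, a measurable field of unitaries $W(x)$ on $\Hil$. The representation $\pi=\pi_{(\mu,\Hil,W)}$ on $L^2(X,\mu)\otimes\Hil$ is defined by
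$$
\pi(f)=M_f\otimes1\quad(f\in C(X)),\qquad \pi(\delta_1)=W(V\otimes1),
$$
where $M_f$ is multiplication by $f$. In \cite{KT} ergodicity conditions are imposed to make $\pi$ irreducible; we do not need them.

Regard $\xi\in L^2(X,\mu)\otimes\Hil$ as an $\Hil$-valued function and define $|\xi|\in L^2(X,\mu)$ by $|\xi|(x)=\|\xi(x)\|$. As each $W(x)$ is unitary,
\begin{equation}\label{cov}
|\pi(\delta_1)\xi|=V|\xi|\quad\mbox{for all }\xi.
\end{equation}
Hence $|\pi(\delta_k)\xi|=V^k|\xi|$ for all $k\in\Z$, and the triangle inequality gives, for $S=\sum_ka_k\delta_k\in\ell^1(\Sigma)$,
\begin{equation}\label{dom}
|\pi(S)\xi|\leq\sum_k\|a_k\|\,V^k|\xi|\quad\mbox{a.e.},
\end{equation}
the series converging in $L^2(X,\mu)$.

\section{Algebraic reducibility}

In this section $L^2(X,\mu)$ is assumed to be infinite-dimensional. Equivalently, $X$ contains infinitely many disjoint sets of positive measure.

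\begin{lem}\label{test}
For any $u\in L^2(X,\mu)$ and $\epsilon>0$ there is a unit vector $e\geq0$ in $L^2(X,\mu)$ such that $|\lan V^ku,e\ran|<\epsilon$ for all $k\in\Z$.
\end{lem}
\begin{pf}
The orthogonal complement of the range of $1-V$ is $\ker(1-V^*)=\ker(1-V)$, so we can write
$$
u=h+(g-Vg)+r,\qquad Vh=h,\qquad \|r\|<\epsilon/3.
$$
Fix a positive integer $N$ with $2\|g\|<\epsilon\sqrt N/3$. The normalized characteristic functions of infinitely many disjoint sets of positive measure are orthonormal. By Bessel's inequality one of them, say $f$, satisfies $N|\lan h,f\ran|<\epsilon\sqrt N/3$. Put
$$
s=f+Vf+\cdots+V^{N-1}f.
$$
The terms are non-negative unit vectors, so $s\geq0$ and $\|s\|\geq\sqrt N$, while $s-V^{-1}s=V^{N-1}f-V^{-1}f$ has norm at most $2$. Thus for every $k$
\begin{align*}
|\lan V^ku,s\ran|&=\big|N\lan h,f\ran+\lan V^kg,s-V^{-1}s\ran+\lan V^kr,s\ran\big|\\
&\leq N|\lan h,f\ran|+2\|g\|+\|r\|\|s\|<\epsilon\|s\|.
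\end{align*}
Take $e=s/\|s\|$.
\end{pf}

\begin{theo}\label{main}
Let $\pi=\pi_{(\mu,\Hil,W)}$ and suppose that $L^2(X,\mu)$ is infinite-dimensional $($as it is for every non-atomic $\mu)$. Then for every vector $\xi$ the invariant subspace $\pi(\ell^1(\Sigma))\xi$ is proper. In particular $\pi|\ell^1(\Sigma)$ is not algebraically irreducible.
\end{theo}
\begin{pf}
By the lemma there are unit vectors $e_n\geq0$ with $\lan V^k|\xi|,e_n\ran<4^{-n}$ for all $k\in\Z$ and $n\geq1$. Let $w=\sum_n2^{-n}e_n$ and take a vector $\psi$ with $|\psi|=w$, for instance $w\otimes\eta$ with $\eta\in\Hil$ of norm one. If $\psi=\pi(S)\xi$ for some $S=\sum_ka_k\delta_k\in\ell^1(\Sigma)$, then (\ref{dom}) yields
$$
2^{-n}\leq\lan w,e_n\ran\leq\sum_k\|a_k\|\,\lan V^k|\xi|,e_n\ran\leq4^{-n}\|S\|_1
$$
for all $n$, which is impossible.
\end{pf}

\begin{remark}
{\rm If one is granted (\ref{small}) and wants only algebraic reducibility, even the lemma can be dropped. Take $\xi=1\otimes\eta$; the normalized characteristic function $e$ of a set $A$ satisfies $\lan V^k1,e\ran\leq\mu(\sigma^{-k}(A))^{1/2}$ by the Cauchy--Schwarz inequality, so the $e_n$ are at hand. The lemma replaces the hypothesis (\ref{small}), its verification for invariant measures and for isometries, and the separate argument for infinite orbits, where (\ref{small}) is false.}
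\end{remark}

\section{General irreducible representations}

The following consequence can be read off from Theorem \ref{main} and the description of irreducible representations in Section 2 of \cite{KT}. We give a direct proof, which does not depend on that description.

\begin{cor}\label{all}
A topologically irreducible representation of $\ell^1(\Sigma)$ is algebraically irreducible if and only if it is finite-dimensional.
\end{cor}
\begin{pf}
In finite dimensions all subspaces are closed, so the two notions agree. Let $\pi$ be topologically irreducible on an infinite-dimensional space $\K$, and put $U=\pi(\delta_1)$. Since $\ell^1(\Sigma)$ is separable, so is $\K$. Hence $\pi|C(X)$ is a countable direct sum of cyclic representations, each given by multiplication on $L^2(X,\nu_i)$ for some probability measure $\nu_i$. Let $\mu$ be a convex combination of all the $\nu_i$ with strictly positive weights, and let $X_i=\{d\nu_i/d\mu>0\}$. Multiplying the $i$-th component by $(d\nu_i/d\mu)^{1/2}$, we identify $\K$ with $\bigoplus_iL^2(X_i,\mu)$, on which $C(X)$ still acts by multiplication.

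For $\xi=(\xi_i)\in\K$, with $\xi_i$ extended by zero to $X$, put $|\xi|=(\sum_i|\xi_i|^2)^{1/2}$. The $X_i$ cover $X$ up to a null set, so every non-negative $w\in L^2(X,\mu)$ is of the form $|\psi|$: let $\psi_i$ equal $w$ on $X_i\setminus\bigcup_{j<i}X_j$ and zero elsewhere. For $f\in C(X)$ we have
$$
\int f\,|U\xi|^2d\mu=\lan U^*\pi(f)U\xi,\xi\ran=\int (f\circ\sigma)\,|\xi|^2d\mu.
$$
Thus $\sigma$ carries the measure $|\xi|^2\mu$ to $|U\xi|^2\mu$, and likewise $\sigma^{-1}$ carries it to $|U^*\xi|^2\mu$. Choosing $\xi$ with $|\xi|=1$ shows that $\mu$ is quasi-invariant. Comparing densities for general $\xi$ then gives (\ref{cov}), and hence (\ref{dom}).

Suppose that $L^2(X,\mu)$ were finite-dimensional. Then the support of $\mu$ would be a finite invariant set, fixed pointwise by $\sigma^p$ for some $p\geq1$. The unitary $U^p$ would commute with $\pi(\ell^1(\Sigma))$ and so be a scalar. The algebra $\pi(\ell^1(\Sigma))$ would therefore lie in the finite-dimensional space $\sum_{j=0}^{p-1}\pi(C(X))U^j$, which is impossible since it has a dense orbit in $\K$.

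So $L^2(X,\mu)$ is infinite-dimensional. The proof of Theorem \ref{main} used only Lemma \ref{test}, the inequality (\ref{dom}) and the existence of $\psi$ with $|\psi|=w$, and it now applies unchanged.
\end{pf}

\end{document}
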